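\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Sp}{\mathbb{S}_p^{\wedge}}
\newcommand{\gl}{\mathrm{gl}_1}
\newcommand{\BGL}{\mathrm{BGL}_1}
\newcommand{\BBBGL}{\mathrm{B}^3\mathrm{GL}_1}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Perfectoid Thom spectra via the universal cover]
{Perfectoid rings as Thom spectra, via the universal cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mao extended the Hopkins--Mahowald theorem from $\Fp$ to all perfectoid rings
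$R$: the spectrum $HR$ is the $\E_2$-Thom spectrum of a map from
$\Omega^2S^3$. We give a short proof. This map differs by a Teichm\"uller unit
from one whose Thom spectrum is $HR^\flat$, so the two maps agree on the
universal cover of $\Omega^2S^3$. Their common Thom spectrum there is
$HW(R^\flat)$, and the theorem follows from one cofiber sequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $p$ be any prime. The Hopkins--Mahowald theorem says that killing $p$ in
the $p$-complete sphere $\Sp$, in the sense of $\E_2$-algebras, kills all the
higher homotopy groups as well. It is usually stated in terms of Thom spectra,
which we recall first; see \cite[Section~3]{AB}.

Let $A$ be a connective $\E_\infty$-ring. Its spectrum of units $\gl(A)$ is
connective, with $\pi_0\gl(A)=(\pi_0A)^\times$ and $\pi_n\gl(A)\cong\pi_nA$
for $n>0$. Put $\mathrm{B}^n\mathrm{GL}_1(A)=\Omega^\infty\Sigma^n\gl(A)$. Then
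$\BGL(A)$ is the $\infty$-groupoid of $A$-modules equivalent to $A$, with
multiplication $\otimes_A$.

\begin{definition}
The \emph{Thom spectrum} $Mf$ of a map $f\colon X\to\BGL(A)$ is its colimit in
$A$-modules. If $f$ is a double loop map, then $Mf$ is an $\E_2$-$A$-algebra,
whose unit is induced by the base point of $X$.

For $v\in(\pi_0A)^\times=\pi_3\BBBGL(A)$, let $\phi_v\colon S^3\to\BBBGL(A)$
represent $v$, and put
\[
  f_v=\Omega^2\phi_v\colon\Omega^2S^3\longrightarrow\BGL(A).
\]
This is the double loop map extending the loop $v\colon S^1\to\BGL(A)$.
\end{definition}

\begin{theorem}[Hopkins--Mahowald, {\cite[Theorem~5.1]{AB}}]\label{thm:HM}
For $A=\Sp$, the $\E_2$-Thom spectrum $Mf_{1-p}$ is $H\Fp$.
\end{theorem}

Now let $R$ be a perfectoid ring, with tilt $R^\flat$ and Fontaine map
$\theta\colon W(R^\flat)\to R$. The role of $\Sp$ is taken by the spherical
Witt vectors $W^+(R^\flat)$, whose $\pi_0$ is $W(R^\flat)$. Any generator $\xi$
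of $\ker\theta$ gives a unit $1-\xi$, and hence a map
\[
  f_{R,\xi}:=f_{1-\xi}\colon\Omega^2S^3\longrightarrow\BGL(W^+(R^\flat)).
\]
The purpose of this article is a short proof of the following result.

\begin{theorem}[Main Theorem; Mao {\cite[Theorem~1.13]{Mao}}]\label{thm:main}
For every perfectoid ring $R$ and every generator $\xi$ of $\ker\theta$, there
is an equivalence $Mf_{R,\xi}\simeq HR$ of $\E_2$-$W^+(R^\flat)$-algebras.
\end{theorem}

The idea is to factor
\[
  1-\xi=[a](1-pu),
\]
where $[a]$ is a Teichm\"uller unit and $u$ is a unit. The second factor has
Thom spectrum $HR^\flat$, by a formal consequence of Theorem~\ref{thm:HM}. The
first factor becomes trivial on the universal cover
$\Omega^2(S^3\langle3\rangle)$ of $\Omega^2S^3$, where $S^3\langle3\rangle$ is
the fiber of the fundamental class $S^3\to K(\Z,3)$. On the cover, therefore,
the problem for $R$ is the same as the problem for its tilt. This gives the
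following statement, from which Theorem~\ref{thm:main} follows by taking the
cofiber of $\xi$.

\begin{theorem}\label{thm:cover}
Let $k$ be a perfect $\Fp$-algebra, and let $v=[a](1-pu)$ with $a\in k^\times$
and $u\in W(k)^\times$. Then the Thom spectrum of the restriction of $f_v$ to
$\Omega^2(S^3\langle3\rangle)$ is $HW(k)$, as an $\E_2$-$W^+(k)$-algebra.
\end{theorem}

The only earlier proof of Theorem~\ref{thm:main} that we know is Mao's
\cite[Section~5]{Mao}, which also starts from Theorem~\ref{thm:HM}. It shows
that the cofiber of $Mf_{R,\xi}\to HR$ is almost perfect and $p$-complete,
identifies its base change to the special fiber of $R$ by Tor-independence, and
returns from the special fiber by two Nakayama arguments. None of these steps
occurs here. In particular, we use no finiteness or completeness property of
any Thom spectrum.

Several of our ingredients are known. The case of perfect rings is
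\cite[Theorem~3.1]{Mao}; Mao learned its proof from Devalapurkar, and notes
that it was known to Krause and Nikolaus. We repeat that short argument. The
passage between $\Omega^2S^3$ and its universal cover goes back to the
realization of $H\Z$ as a Thom spectrum \cite{Mah,CMT}; see also
\cite[Section~9]{Blu}, \cite[Section~5]{AB} and Kitchloo's work on $H\Z/p^n$
\cite{Kit}. In particular, Theorem~\ref{thm:cover} is classical for $k=\Fp$ and
$v=1-p$. That Teichm\"uller units are strict, that is, come from maps
$H\Z\to\gl(W^+(k))$, is found in \cite[Section~2.2.2]{BSY},
\cite[Theorem~A]{Car} and \cite{NY}. Our proof of it uses the same
$p$-completeness observation as \cite{Car}. What we believe to be new is the
use of strictness to identify the problems for $R$ and $R^\flat$ on the cover.

We review spherical Witt vectors in Section~\ref{sec:witt}, treat perfect rings
in Section~\ref{sec:perf}, and factor $1-\xi$ in Section~\ref{sec:perfd}. Both
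theorems are proved in Section~\ref{sec:main}.

\begin{notation}
The symbol $\otimes$ denotes the smash product, and $\otimes_A$ the relative
tensor product of module spectra. A spectrum is \emph{discrete} if its homotopy
is concentrated in degree $0$. Discrete $\E_2$-$A$-algebras are the same as
ordinary commutative $\pi_0A$-algebras \cite[Section~7.1.3]{HA}.
\end{notation}

\section{Recollections on spherical Witt vectors}\label{sec:witt}

A spectrum is \emph{$p$-complete} if every map into it from a spectrum on which
$p$ is invertible is null. This holds if and only if all its homotopy groups
are derived $p$-complete \cite[Theorem~7.3.4.1]{SAG}.

Let $k$ be a perfect $\Fp$-algebra. By its construction
\cite[Theorem~5.2.5 and Example~5.2.7]{Ell}, $W^+(k)$ is a connective,
$p$-complete $\E_\infty$-$\Sp$-algebra with an equivalence of $\E_\infty$-rings
\begin{equation}\label{eq:witt}
  W^+(k)\otimes_{\Sp}H\Fp\simeq Hk .
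\end{equation}
We use nothing else about it. The next lemma is standard, and we include a
proof for completeness.

\begin{lemma}\label{lem:witt}
We have $\pi_0W^+(k)=W(k)$, and $\pi_nW^+(k)$ is torsion for $n>0$.
\end{lemma}

\begin{proof}
Put $B=W^+(k)\otimes H\Z$. The map $W^+(k)\to B$ is an isomorphism on $\pi_0$
and a rational equivalence, so it suffices to show that $B\simeq HW(k)$. Each
homotopy group of $B$ can be computed with a finite skeleton in place of $H\Z$,
so $B$ is $p$-complete. By \eqref{eq:witt}, the cofiber of $p$ on $B$ is $Hk$.
Thus for $n>0$ the derived $p$-complete group $\pi_nB$ is $p$-divisible, hence
zero. Also $\pi_0B$ is $p$-torsion-free and $p$-complete with reduction $k$,
so it is $W(k)$.
\end{proof}

\section{Perfect rings as Thom spectra}\label{sec:perf}

We need one formal property of Thom spectra. For an $\E_\infty$-ring $A$, let
$F$ be the free $\E_2$-$A$-algebra on the module $A$. For $x\in\pi_0A$, let
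$\ev_x\colon F\to A$ be the algebra map sending the generator to $x$.

\begin{proposition}[{\cite[Theorem~4.10]{AB}}]\label{prop:pushout}
For $v\in(\pi_0A)^\times$, the Thom spectrum $Mf_v$ is the pushout of
$A\xleftarrow{\ev_0}F\xrightarrow{\ev_{1-v}}A$ in $\E_2$-$A$-algebras.
\end{proposition}

\begin{proposition}\label{prop:perf}
Let $k$ be a perfect $\Fp$-algebra, $A=W^+(k)$ and $u\in W(k)^\times$. Then
$Mf_{1-pu}\simeq Hk$.
\end{proposition}

\begin{proof}
Multiplying the generator by $u$ gives an automorphism $\sigma$ of $F$ with
$\ev_0\circ\sigma\simeq\ev_0$ and $\ev_p\circ\sigma\simeq\ev_{pu}$. Hence
$Mf_{1-pu}\simeq Mf_{1-p}$ by Proposition~\ref{prop:pushout}. The map $f_{1-p}$
over $A$ is obtained from the one over $\Sp$ by extension of scalars, which
preserves colimits. So Theorem~\ref{thm:HM} and \eqref{eq:witt} give
$Mf_{1-p}\simeq A\otimes_{\Sp}H\Fp\simeq Hk$.
\end{proof}

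\section{Recollections on perfectoid rings}\label{sec:perfd}

The \emph{tilt} of a $p$-adically complete ring $R$ is the perfect ring
$R^\flat=\lim_{x\mapsto x^p}R/p$. \emph{Fontaine's map}
$\theta\colon W(R^\flat)\to R$ is the ring map lifting the projection
$R^\flat\to R/p$, $(x_0,x_1,\dots)\mapsto x_0$.

\begin{definition}[{\cite[Definition~3.5]{BMS}}]
A ring $R$ is \emph{perfectoid} if it is $\pi$-adically complete for some $\pi$
with $\pi^p\mid p$, the Frobenius of $R/p$ is surjective, and $\ker\theta$ is
principal.
\end{definition}

\begin{proposition}[{\cite[Lemmas~3.9 and~3.10, Remark~3.11]{BMS}}]
\label{prop:xi}
Let $R$ be perfectoid, and let $\xi$ be a generator of $\ker\theta$, with Witt
coordinates $(\xi_0,\xi_1,\dots)$. Then $\theta$ is surjective, $\xi$ is a
non-zero-divisor, and $\xi_1$ is a unit of $R^\flat$.
\end{proposition}

The last assertion says that $\xi=[\xi_0]+pw$ with $w\in W(R^\flat)^\times$. We
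need its multiplicative form.

\begin{lemma}\label{lem:factor}
We have $1-\xi=[a](1-pu)$ for some $a\in(R^\flat)^\times$ and
$u\in W(R^\flat)^\times$.
\end{lemma}

\begin{proof}
If $x$ lies in the kernel of $R^\flat\to R/p$, then all components of $x$ are
nilpotent, so $1-x$ is a unit. This kernel, which contains $\xi_0$, therefore
lies in every maximal ideal. Take the unit $a=1-\xi_0$. Since
$1-\xi\equiv[a]\pmod p$, we can write $1-\xi=[a](1-pu)$ with $u\in W(R^\flat)$.

Let $\mathfrak m$ be a maximal ideal of $R^\flat$. In the $p$-torsion-free ring
$W(R^\flat/\mathfrak m)$ we have $[\xi_0]=0$ and $[a]=1$. There the equation
reads $1-pw=1-pu$, so $u$ has the same image as the unit $w$. Thus $u\bmod p$
lies in no maximal ideal of $R^\flat$. Since $W(R^\flat)$ is $p$-adically
complete, $u$ is a unit.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Fix a perfect $\Fp$-algebra $k$ and put $A=W^+(k)$. Write
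$Y=\Omega^2(S^3\langle3\rangle)$, and let $j\colon Y\to\Omega^2S^3$ be the
canonical double loop map. For $v\in W(k)^\times$, consider the
$\E_2$-$A$-algebra
\[
  N_v=M(f_v\circ j).
\]
We proceed in three steps:
\begin{enumerate}
\item express $Mf_v$ as the cofiber of $1-v$ on $N_v$;
\item show that a Teichm\"uller factor in $v$ does not change $N_v$;
\item read the cofiber sequence once for $v=1-pu$ and once for $v=1-\xi$.
\end{enumerate}

\subsection{\texorpdfstring{$Mf_v$ is the cofiber of $1-v$ on $N_v$}
{The Thom spectrum is a cofiber}}

\begin{lemma}\label{lem:cofiber}
There is a cofiber sequence of $A$-modules
\[
  N_v\xrightarrow{\;1-v\;}N_v\longrightarrow Mf_v,
\]
whose second map is the algebra map induced by $j$.
\end{lemma}

\begin{proof}
Let $i\colon S^1\to\Omega^2S^3$ be the standard generator of $\pi_1$. The map
\[
  S^1\times Y\longrightarrow\Omega^2S^3,\qquad(s,y)\longmapsto i(s)\cdot j(y),
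\]
is an isomorphism on all homotopy groups, hence an equivalence. Since $f_v$ is
multiplicative, it pulls back to the diagram
$(s,y)\mapsto f_v(i(s))\otimes_Af_v(j(y))$. The tensor product preserves
colimits in each variable, so
\[
  Mf_v\simeq M(f_v\circ i)\otimes_AN_v .
\]
The colimit $M(f_v\circ i)$ over the circle is the coequalizer of
$1,v\colon A\to A$. We thus have a cofiber sequence
$A\xrightarrow{1-v}A\to M(f_v\circ i)$, whose second map is induced by the base
point. Tensoring it with $N_v$ gives the result.
\end{proof}

\subsection{\texorpdfstring{$N_v$ is unchanged by Teichm\"uller factors}
{Invariance under Teichm\"uller factors}}

\begin{lemma}\label{lem:teich}
For $a\in k^\times$ and $v\in W(k)^\times$, we have $N_{[a]v}\simeq N_v$ as
$\E_2$-$A$-algebras.
\end{lemma}

\begin{proof}
Since $k$ is perfect, $r\mapsto[a^r]$ is a homomorphism
$\Z[1/p]\to W(k)^\times$. The obstruction to lifting it to a map
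$H\Z[1/p]\to\gl(A)$ is the composite
\[
  H\Z[1/p]\longrightarrow H\pi_0\gl(A)\longrightarrow\Sigma\tau_{\geq1}\gl(A).
\]
The target is $p$-complete, because its nonzero homotopy groups are homotopy
groups of $A$. As $p$ is invertible on the source, the obstruction vanishes.

Restrict a lift to $H\Z$ and apply $\Omega^\infty\Sigma^3$. This factors
$\phi_{[a]}$ as
\[
  S^3\longrightarrow K(\Z,3)\longrightarrow\BBBGL(A),
\]
so $\phi_{[a]}$ is null on $S^3\langle3\rangle$. Since $\BBBGL(A)$ is an
infinite loop space, restriction
\[
  W(k)^\times=[S^3,\BBBGL(A)]_*\longrightarrow[S^3\langle3\rangle,\BBBGL(A)]_*
\]
is a group homomorphism. Hence $\phi_{[a]v}$ and $\phi_v$ are homotopic on
$S^3\langle3\rangle$ as pointed maps. Now apply $\Omega^2$ and take Thom
spectra.
\end{proof}

\subsection{\texorpdfstring{Conclusion: $Mf_{R,\xi}$ is discrete}{Conclusion}}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
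By Lemma~\ref{lem:teich} we may assume that $v=1-pu$. The skeletal filtration
of $Y$ gives a first-quadrant spectral sequence
\[
  E^2_{s,t}=H_s(Y;\pi_tA)\Longrightarrow\pi_{s+t}N_v,
\]
with constant coefficients because $Y$ is simply connected. In particular, the
unit $W(k)\to\pi_0N_v$ is an isomorphism. By Serre \cite{Ser}, the groups
$\pi_nY=\pi_{n+2}S^3$ for $n\geq2$ are finite, and consequently $Y$ has the
rational homology of a point. With Lemma~\ref{lem:witt}, this shows that
$E^2_{s,t}$ is torsion for $(s,t)\neq(0,0)$. So for $n>0$, the $\Z_p$-module
$\pi_nN_v$ is torsion: each of its elements is killed by a power of $p$.

On the other hand, Lemma~\ref{lem:cofiber} and Proposition~\ref{prop:perf} give
an exact sequence
\[
  0=\pi_{n+1}Hk\longrightarrow\pi_nN_v\xrightarrow{\;pu\;}\pi_nN_v,
\]
so $p$ is injective on $\pi_nN_v$. Hence $\pi_nN_v=0$ for $n>0$, and
$N_v\simeq HW(k)$.
\end{proof}

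\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k=R^\flat$ and $v=1-\xi$. By Lemma~\ref{lem:factor} and
Theorem~\ref{thm:cover}, $N_v\simeq HW(R^\flat)$. The cofiber sequence of
Lemma~\ref{lem:cofiber} is therefore
\[
  HW(R^\flat)\xrightarrow{\;\xi\;}HW(R^\flat)\longrightarrow Mf_{R,\xi},
\]
and its second map is an algebra map. By Proposition~\ref{prop:xi}, $\xi$ is a
non-zero-divisor and $W(R^\flat)/\xi=R$. Thus $Mf_{R,\xi}$ is discrete, and its
$\pi_0$ is $R$ as a $W(R^\flat)$-algebra. It follows that
$Mf_{R,\xi}\simeq HR$ as $\E_2$-$W^+(R^\flat)$-algebras.
\end{proof}

\end{document}
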